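\documentclass[12pt]{article}
\usepackage{amsmath,times}
\newenvironment{sciabstract}{\begin{quote}\bf}{\end{quote}}

\title{Efimov Trimers from Unbound Fermions and the Limit of Radio Frequency Association}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{sciabstract}
Radio-frequency (RF) association measures the binding energy of Efimov trimers directly, but in three-component Fermi gases it has relied on dimers, because association of unbound atoms was held to be forbidden.
We show in zero-range theory that every Efimov trimer can be associated from a two-component gas, with or without dimers, unless two of the scattering lengths coincide. This extends the method to Borromean trimers.
We derive the exact line strength and evaluate it in closed form near resonance.
To leading order in the difference of the inverse scattering lengths, we also find the largest association rate that any RF waveform can produce. It is independent of the available power and is reached by spin locking.
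\end{sciabstract}

Particles with resonant interactions form bound states so large that the details of their forces hardly matter \cite{review}. The best-known examples are Efimov trimers \cite{efimov}, whose spectrum is fixed by the scattering lengths and one three-body parameter. They persist even where no pair of their constituents is bound, and are then called Borromean.

Lompe et al.\ associated such a trimer from a mixture of $^6$Li atoms and dimers with an RF field and measured its binding energy \cite{lompe}. Nakajima et al.\ removed the thermal shift of the line by working at 70\,nK \cite{nakajima}. The trimer is bound from 685\,G to 895\,G \cite{lompe,williams}, but both experiments end at 740\,G. Their method cannot reach the Borromean range above 832\,G, where there is no shallow dimer to start from \cite{zuern}. The signal is also weak, and it was fitted with empirical line shapes.

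For bosons, trimers have been associated from free atoms by modulating the magnetic field \cite{machtey} and have been probed interferometrically \cite{yudkin}. Rates have been calculated for both spin-changing \cite{tscherbul} and spin-conserving \cite{bazak} transitions, and the Efimov spectrum under a Rabi drive has been studied \cite{zulli}. For fermions, Lompe et al.\ argued that free atoms cannot be used: the RF field rotates the spins of two identical atoms in the same way, so that they never become distinguishable. Here we show that this conclusion fails, and we determine the strength of the resulting line and how far it can be increased. Our results are theoretical, and the derivations are given in the methods section.

We consider fermions of mass $m$ with three spin states $|1\rangle$, $|2\rangle$ and $|3\rangle$ and zero-range interactions. We set $\hbar=m=1$ and write $\alpha_{ij}=1/a_{ij}$ for the inverse scattering lengths. The trimer has binding energy $E_b=\kappa^2$, lies below all thresholds, and decays at a rate $\gamma$ that is small compared with its distance from them. Its wave function diverges as $A_{ij}/r$ when the distance $r$ between atoms $i$ and $j$ vanishes. The contact amplitudes $A_{ij}$ depend on the position of the third atom. The initial gas contains the states $|1\rangle$ and $|2\rangle$, and the RF field couples $|2\rangle$ to $|3\rangle$ with Rabi frequency $\Omega$ and detuning $\Delta$. The parameter that controls the association is
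\[
\delta=\alpha_{12}-\alpha_{13}.
\]

The two driven atoms would indeed stay identical if they were alone. During a three-body collision, however, one of them can be close to the atom in state $|1\rangle$ while the other is not. For $\delta\neq0$ their spins then evolve differently. The same difference of scattering lengths governs RF clock shifts and the RF spectra of dimers \cite{zwierlein,yu,chin}.

Our first result holds for arbitrary scattering lengths. The squared overlap of the trimer with the initial states of internal energy $E$, per unit energy, is $S(E)/(E+E_b)^2$, where
\begin{equation}
S(E)=2\delta^2\,\mathrm{Im}\,\langle A_{13}|\,[F(E+i0)-\alpha_{12}]^{-1}|A_{13}\rangle .
\label{S}
\end{equation}
Here $F$ is the integral operator of the three-body problem with two identical fermions, defined in the methods section. \emph{The strength $S$ vanishes identically if and only if $a_{12}=a_{13}$. If $a_{12}$ is negative or infinite, so that all initial atoms are unbound, and $a_{12}\ne a_{13}$, then $S(E)>0$ at every collision energy $E>0$ apart from isolated points.} Dimers are therefore unnecessary, and Borromean trimers can be associated at any temperature $T>0$.

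In a nondegenerate gas with fugacities $\zeta_1,\zeta_2$, thermal wavelength $\lambda=\sqrt{2\pi\beta}$ and $\beta=1/k_BT$, a weak field forms trimers at the rate per volume
\begin{equation}
\mathcal R=P\,\frac{\Omega^2}{\Delta^2}\,L(-\Delta),\qquad
L(\omega)=\frac12\int dE\,\frac{\gamma\,S(E)\,e^{-\beta E}}{(E+E_b-\omega)^2+\gamma^2/4},
\label{rate}
\end{equation}
with $P=3^{3/2}\zeta_1\zeta_2^2/\lambda^3$. This covers atom-dimer mixtures as well as unbound atoms. In the Borromean range the line is also protected from two-body processes. A pair can absorb a photon with $\Delta<0$ only if its kinetic energy exceeds $|\Delta|$. That costs a factor $e^{-\beta|\Delta|}$, whereas the trimer line costs only $e^{-\beta(|\Delta|-E_b)}$.

The same trimer can be reached from a gas of states $|1\rangle$ and $|3\rangle$, with a strength $\tilde S$ obtained by exchanging the labels 2 and 3. The two lines obey the exact sum rules
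\begin{equation}
\int\frac{S-\tilde S}{(E+E_b)^2}\,dE=0,\qquad
\int\frac{S+\tilde S}{E+E_b}\,dE=\frac{\delta}{2}\left(\frac{\partial E_b}{\partial\alpha_{12}}-\frac{\partial E_b}{\partial\alpha_{13}}\right).
\label{sum}
\end{equation}
The second integral is positive for $\delta\ne0$. Hence every Efimov level becomes more deeply bound when two inverse scattering lengths are moved apart at fixed sum.

Our second result is the line shape on the $|1\rangle$-$|2\rangle$ resonance, $\alpha_{12}=0$. There Eq.~\ref{S} reduces to a series of one-dimensional integrals of $A_{13}$ (Eq.~\ref{bessel}). To leading order in $\alpha_{13}/\kappa$ and $\alpha_{23}/\kappa$ the integrals can be evaluated:
\begin{gather}
S(E)=\delta^2\,\frac{\sinh\pi s_0}{6\pi s_0d_0}\sum_{n\ge1}\frac{h_n(E/E_b)^2}{d_n},
\label{closed}\\
h_n(x)=x^{s_n/2}\,\frac{|\Gamma(\nu_n)|^2}{2\Gamma(s_n+1)}\;{}_2F_1(\nu_n,\nu_n^*;s_n+1;-x),\qquad
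\nu_n=\frac{s_n+1+is_0}{2}.\nonumber
\end{gather}
The exponents $s_0=1.00624$, $s_1=2.16622$, $s_2=5.12735,\dots$ and the constants $d_0=0.7363$, $d_1=0.3787,\dots$ follow from Eq.~\ref{Lambda}. A hypergeometric overlap of this type was found for bosons in Ref.~\cite{tscherbul}. At low energy
\begin{equation}
S(E)\simeq0.0417\,\delta^2\,(E/E_b)^{2.166}.
\label{low}
\end{equation}
For $\gamma\ll k_BT\ll E_b$ the line therefore peaks at $-\Delta=E_b+2.166\,k_BT$. The exponent and this offset hold for any $\alpha_{13}$ and $\alpha_{23}$, unless the leading coefficient vanishes accidentally.

For orientation we take $E_b=2\pi\times20$\,kHz and $a_{13}=-3300$ Bohr radii, round values for $^6$Li at 832\,G. We choose $T=100$\,nK, $\zeta_2=0.1$, $\Omega=2\pi\times7$\,kHz and $\Delta=-2\pi\times24$\,kHz. Neglecting the width, Eqs.~\ref{rate} and \ref{closed} give a rate of roughly $0.7\,\mathrm{s}^{-1}$ per atom in state $|1\rangle$, to be compared with the pulses of up to 300\,ms used in Ref.~\cite{nakajima}. Because $|\delta|/\kappa\approx1.7$ here, this is only an order-of-magnitude estimate. A quantitative prediction requires a numerical $A_{13}$ in Eq.~\ref{bessel}.

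Our third result concerns strong fields. Let the amplitude, phase and frequency of the RF field vary arbitrarily during a time $\tau$. \emph{To second order in $\delta$, the number $N$ of trimers formed per volume obeys, for every waveform,}
\begin{equation}
N\le P\,\tau\,\max_\omega L(\omega),
\label{bound}
\end{equation}
\emph{and the bound is attained for long pulses.} To see how, consider a constant field with the atoms in the lower dressed state. To the same order,
\begin{equation}
\mathcal R=P\,\frac{\Omega^2}{\Omega^2+\Delta^2}\,L\big(\sqrt{\Omega^2+\Delta^2}\,\big).
\label{cw}
\end{equation}
The optimum is to drive the \emph{bare} transition, $\Delta=0$, with the spins locked along the RF field and $\Omega$ equal to the frequency $\omega_*$ at which $L$ peaks. The binding energy is then read from a Rabi frequency instead of a detuning. This is the analogue of the spin-lock induced crossing used to prepare nuclear singlet states \cite{slic}, with the trimer in the role of the singlet.

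Compared with a weak field tuned to the same line, spin locking gains a factor $\omega_*^2/\Omega^2$. This factor is about 200 for $\Omega=2\pi\times7$\,kHz and $\omega_*=2\pi\times100$\,kHz. In the regime of Eq.~\ref{low}, with densities $n_1,n_2$ and units restored, the maximal rate is
\begin{equation}
\mathcal R_{\max}\simeq0.42\;n_1n_2^2\lambda^6\,\frac{\hbar\delta^2}{m}\left(\frac{k_BT}{E_b}\right)^{2.166}.
\label{max}
\end{equation}
Driving all three spin states does not remove the limit. To leading order in the differences of the $\alpha_{ij}$, it only replaces $|\delta|$ by $\alpha_{\max}-\alpha_{\min}$.

Lompe et al.\ suggested that a Rabi frequency exceeding $\gamma$ would allow the trimer to be populated coherently. This is not sufficient in general. For three atoms prepared in one trap state and small $\delta$, the trimer population never exceeds $(2G/\gamma)^2$, where the coupling $G\propto|\delta|$ does not depend on $\Omega$.

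Eqs.~\ref{bound} and \ref{cw} are not controlled for the transitions used in Ref.~\cite{lompe}, where $\delta$ is comparable to $\kappa$. They can be tested near 730\,G, where $a_{12}=a_{23}$ \cite{zuern}, with an effective two-photon coupling of $|1\rangle$ and $|3\rangle$. The relevant $\delta$ passes through zero there, so the trimer line should vanish quadratically with the distance from that field. Eqs.~\ref{S}--\ref{sum} need no small $\delta$, although like all our results they omit finite-range corrections. They show that RF spectroscopy can follow the trimer beyond 740\,G and through the Borromean range, toward the three-atom threshold at 895\,G.

\renewcommand{\refname}{References and Notes}
\begin{thebibliography}{99}
\bibitem{review} P.~Naidon, S.~Endo, {\it Rep. Prog. Phys.} {\bf 80}, 056001 (2017).
\bibitem{efimov} V.~Efimov, {\it Sov. J. Nucl. Phys.} {\bf 12}, 589 (1971).
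\bibitem{lompe} T.~Lompe {\it et al.}, {\it Science} {\bf 330}, 940 (2010).
\bibitem{nakajima} S.~Nakajima, M.~Horikoshi, T.~Mukaiyama, P.~Naidon, M.~Ueda, {\it Phys. Rev. Lett.} {\bf 106}, 143201 (2011).
\bibitem{williams} J.~R. Williams {\it et al.}, {\it Phys. Rev. Lett.} {\bf 103}, 130404 (2009).
\bibitem{zuern} G.~Z\"urn {\it et al.}, {\it Phys. Rev. Lett.} {\bf 110}, 135301 (2013).
\bibitem{machtey} O.~Machtey, Z.~Shotan, N.~Gross, L.~Khaykovich, {\it Phys. Rev. Lett.} {\bf 108}, 210403 (2012).
\bibitem{yudkin} Y.~Yudkin, R.~Elbaz, P.~Giannakeas, C.~H. Greene, L.~Khaykovich, {\it Phys. Rev. Lett.} {\bf 122}, 200402 (2019).
\bibitem{tscherbul} T.~V. Tscherbul, S.~T. Rittenhouse, {\it Phys. Rev. A} {\bf 84}, 062706 (2011).
\bibitem{bazak} B.~Bazak, N.~Barnea, arXiv:1502.07119 (2015).
\bibitem{zulli} A.~N. Zulli, B.~C. Mulkerin, M.~M. Parish, J.~Levinsen, arXiv:2501.18844 (2025).
\bibitem{zwierlein} M.~W. Zwierlein, Z.~Hadzibabic, S.~Gupta, W.~Ketterle, {\it Phys. Rev. Lett.} {\bf 91}, 250404 (2003).
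\bibitem{yu} Z.~Yu, G.~Baym, {\it Phys. Rev. A} {\bf 73}, 063601 (2006).
\bibitem{chin} C.~Chin, P.~S. Julienne, {\it Phys. Rev. A} {\bf 71}, 012713 (2005).
\bibitem{slic} S.~J. DeVience, R.~L. Walsworth, M.~S. Rosen, {\it Phys. Rev. Lett.} {\bf 111}, 173002 (2013).
\bibitem{braaten} E.~Braaten, H.-W. Hammer, D.~Kang, L.~Platter, {\it Phys. Rev. A} {\bf 81}, 013605 (2010).
\bibitem{correggi} M.~Correggi, G.~Dell'Antonio, D.~Finco, A.~Michelangeli, A.~Teta, {\it Rev. Math. Phys.} {\bf 24}, 1250017 (2012).
\bibitem{relations} F.~Werner, Y.~Castin, {\it Phys. Rev. A} {\bf 86}, 053633 (2012).
\bibitem{balslev} E.~Balslev, J.~M. Combes, {\it Commun. Math. Phys.} {\bf 22}, 280 (1971).
\bibitem{werner} F.~Werner, Y.~Castin, {\it Phys. Rev. Lett.} {\bf 97}, 150401 (2006).
\bibitem{gr} I.~S. Gradshteyn, I.~M. Ryzhik, {\it Table of Integrals, Series, and Products}, formulas 6.576.3 and 6.576.4.
\bibitem{castin} Y.~Castin, F.~Werner, {\it Phys. Rev. A} {\bf 83}, 063614 (2011).
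\end{thebibliography}

\section*{Supporting Online Material}

\section*{Materials and Methods}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

We remove the center of mass and use, for each pair $ij$, the coordinates $\mathbf r=\mathbf r_i-\mathbf r_j$ and $\boldsymbol\rho=(2/\sqrt3)[\mathbf r_k-(\mathbf r_i+\mathbf r_j)/2]$. The kinetic energy is $-\nabla_r^2-\nabla_\rho^2$. Scalar products of wave functions are taken with $d^3r\,d^3\rho$, and those of contact amplitudes with $d^3\rho$. A stationary state solves the free Schr\"odinger equation wherever no two atoms coincide, and it behaves as $A_{ij}(\rho)/r+B_{ij}(\rho)$ for $r\to0$. The interaction is the condition $B_{ij}=-\alpha_{ij}A_{ij}$. The RF field does not act on the positions, so only states of zero orbital angular momentum matter, and all amplitudes are isotropic.

At an energy $z$ off the positive real axis, a decaying free solution is fixed by its amplitudes. In momentum space it is proportional to $\sum A_{ij}(p_k)/(\epsilon-z)$, where $\epsilon$ is the kinetic energy and $p_k$ is the momentum of the third atom. Its regular part is $B_{12}=-DA_{12}+K(A_{13}+A_{23})$, with
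\begin{equation}
D=\sqrt{\tfrac34p^2-z},\qquad
(KA)(p)=\int\frac{d^3q}{2\pi^2}\,\frac{A(q)}{p^2+q^2+\mathbf p\cdot\mathbf q-z},
\end{equation}
and likewise for the other pairs. We define $F(z)=D+K$. The Skorniakov--Ter-Martirosian equations \cite{braaten} for the real, normalized trimer $\Psi$ then read, at $z=-E_b$,
\begin{equation}
(F-\alpha_{ij})A_{ij}=K(A_{12}+A_{13}+A_{23}).
\label{stm}
\end{equation}
The three-body boundary condition requires all three amplitudes to behave as $c\,p^{-2}\sin[s_0\ln(p/p_*)]+O(p^{-3})$ at large $p$, with the same $c$ and $p_*$. That the trimer lies below all thresholds means $\kappa>\max(0,\alpha_{ij})$.

The initial states are antisymmetric in $\mathbf r_2$ and $\mathbf r_3$. Their amplitudes are $(A_{12},A_{13},A_{23})=(u,-u,0)$. For equal masses this problem has a self-adjoint Hamiltonian, bounded below, without a three-body parameter \cite{correggi}. We denote its eigenstates by $\phi$, their energies by $E_\phi$ and their amplitudes by $u_\phi$.

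For $z\le0$ the operator $K$ is positive on isotropic functions. Indeed, the angular average of $(p^2+q^2+\mathbf p\cdot\mathbf q-z)^{-1}$ is
\[
\sum_{l\ge0}\int_0^\infty dt\;e^{tz}\,\frac{t^{2l}}{(2l+1)!}\,\big(p^{2l}e^{-tp^2}\big)\big(q^{2l}e^{-tq^2}\big),
\]
a superposition of positive kernels of rank one. The inequality $p^2+q^2+\mathbf p\cdot\mathbf q\ge(p^2+q^2)/2$ and the Schur test with weight $q^{-2}$ give $K\le2p$. Thus $F(z)$ is self-adjoint, has the form domain of $D$, and satisfies
\begin{equation}
F(z)\ge\sqrt{-z}\qquad(z\le0).
\label{pos}
\end{equation}

To obtain the transition amplitude we use Green's theorem, as in the derivation of contact relations \cite{relations}. For two free solutions $\psi,\psi'$ with energies $z,z'$, integration outside small spheres around the coincidence points gives
\begin{equation}
(z-z'^*)\langle\psi'|\psi\rangle=4\pi\sum_{ij}\big(\langle A'_{ij}|B_{ij}\rangle-\langle B'_{ij}|A_{ij}\rangle\big).
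\label{green}
\end{equation}
Take $\psi'=\phi$ and $\psi=\Psi$. There is no contribution from small hyperradius $R=\sqrt{r^2+\rho^2}$, because $\Psi=O(R^{-2})$ and $\phi=O(R^{s_1-2})$ make the flux vanish as $R^{s_1}$. The pair 12 drops out because both functions obey the same condition there. The pair 23 drops out because $\phi$ has $A_{23}=B_{23}=0$. On the pair 13, $\phi$ obeys the condition with $\alpha_{12}$ and $\Psi$ the one with $\alpha_{13}$. Hence
\begin{gather}
(E_\phi+E_b)\langle\phi|\Psi\rangle=4\pi\delta\,\langle u_\phi|A_{13}\rangle,\nonumber\\
S(E)=16\pi^2\delta^2\sum_\phi|\langle u_\phi|A_{13}\rangle|^2\,\delta_{\rm D}(E-E_\phi),
\label{amp}
\end{gather}
where $\delta_{\rm D}$ is the Dirac function and the sum includes integration over the continuum.

To carry out the sum, let $z$ be real and below the initial threshold, and put
\[
v_z=[F(z)-\alpha_{12}]^{-1}A_{13},\qquad g(z)=\langle A_{13}|v_z\rangle .
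\]
Let $\psi_z$ be the free solution with amplitudes $(v_z,-v_z,0)$, so that $B_{12}=-F(z)v_z$. Eq.~\ref{green} gives
\[
\langle\phi|\psi_z\rangle=\frac{8\pi\langle u_\phi|A_{13}\rangle}{E_\phi-z},\qquad
\langle\psi_{z'}|\psi_z\rangle=8\pi\,\frac{g(z)-g(z')}{z-z'} .
\]
We insert the complete set $\phi$ into the second relation and let $z'\to-\infty$, where $g\to0$ by Eq.~\ref{pos}. The result is
\begin{equation}
2\pi\delta^2g(z)=\int\frac{S(E)\,dE}{E-z}.
\label{disp}
\end{equation}
Its imaginary part on the real axis is Eq.~\ref{S}.

The strength vanishes for $\delta=0$ by Eq.~\ref{amp}. For $\delta\ne0$ it suffices to show $A_{13}\neq0$, since then $g>0$ by Eq.~\ref{pos}. Suppose $A_{13}=0$. Then the right side of Eq.~\ref{stm} vanishes and $c=0$. The other two amplitudes are $O(p^{-3})$ and so lie in the domain of $F$. They are annihilated by $F-\alpha_{ij}\ge\kappa-\alpha_{ij}>0$, which forces $\Psi=0$. This contradiction proves the selection rule.

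For the sum rules, completeness shows that $\int S\,dE/(E+E_b)^2$ is the squared norm of the part of $\Psi$ that is antisymmetric in $\mathbf r_2$ and $\mathbf r_3$. The same is true for $\tilde S$, which gives the first rule. Subtracting two of the Eqs.~\ref{stm} gives $(F-\alpha_{12})(A_{12}-A_{13})=\delta A_{13}$, where $A_{12}-A_{13}=O(p^{-3})$ lies in the domain of $F$. Eq.~\ref{disp} at $z=-E_b$, and its counterpart for $\tilde S$, then yield
\[
\int\frac{S\,dE}{E+E_b}=2\pi\delta\langle A_{13}|A_{12}-A_{13}\rangle,\qquad
\int\frac{\tilde S\,dE}{E+E_b}=2\pi\delta\langle A_{12}|A_{12}-A_{13}\rangle .
\]
Their sum is $2\pi\delta(\|A_{12}\|^2-\|A_{13}\|^2)$. Eq.~\ref{green}, applied to two trimers with the same $p_*$ and slightly different $\alpha_{ij}$, gives $\partial E_b/\partial\alpha_{ij}=4\pi\|A_{ij}\|^2$. This proves the second rule.

We now show that the zeros of $S$ are isolated when $\alpha_{12}\le0$ and $\delta\ne0$, using complex scaling \cite{balslev}. Fix $0<\theta<\pi/3$. At $z=-\kappa^2$ and for real $q$, the denominator of $K$ vanishes only at
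\[
p=-qy/2\pm i\sqrt{q^2(1-y^2/4)+\kappa^2},
\]
where $y$ is the cosine of the angle between the momenta. These points have $|\arg p|\ge\pi/3$. In the sector $|\arg p|\le\theta$, the modulus of the denominator therefore exceeds a constant times $|p|^2+q^2+\kappa^2$. Also, $|D-\alpha_{13}|$ exceeds a constant times $1+|p|$ there. It follows that $A_{13}=(D-\alpha_{13})^{-1}K(A_{12}+A_{23})$ is analytic and $O((1+|p|)^{-2})$ in the sector. In particular, $A_\theta(p)=A_{13}(e^{-i\theta}p)$ is square integrable.

Next we apply Eq.~\ref{green} to two free solutions with the same amplitudes $(v,-v,0)$ and let one energy tend to zero. This gives
\begin{equation}
\langle v|F(z)|v\rangle=\langle v|F(0)|v\rangle+\int_0^\infty d\mu_v(\epsilon)\,\frac{-z}{\epsilon(\epsilon-z)},
\end{equation}
where $\mu_v\ge0$ is proportional to the distribution of $|v(p_3)-v(p_2)|^2$ over the kinetic energy. Let $-z=|z|e^{-i\eta}$ with $0<\eta<\pi$. Every contribution on the right has its phase in $[-\eta,0]$. Since $|\epsilon-z|\le\epsilon+|z|$, their moduli add up to at least $\langle v|F(-|z|)|v\rangle$. They add up to at most a constant multiple of it. The term $-e^{i\theta}\alpha_{12}\|v\|^2$ vanishes or has phase $\theta$. If $\eta+\theta<\pi$, all these contributions lie in a sector of opening less than $\pi$. The form $F(z)-e^{i\theta}\alpha_{12}$ is then coercive, and its inverse is bounded and analytic in $z$ and $\theta$.

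Rescaling the momenta by a real factor $e^{-t}$ turns $F(z)$ into $e^{-t}F(e^{2t}z)$. For $0<\arg z<\theta$ the coercivity condition holds at every intermediate angle, so we may continue $t$ to $i\theta$. With the measure normalized as in the scalar product, we obtain
\begin{equation}
g(z)=e^{-2i\theta}\int d^3p\;A_\theta\,\big[F(e^{2i\theta}z)-e^{i\theta}\alpha_{12}\big]^{-1}A_\theta .
\end{equation}
Here $\eta=\pi-2\theta-\arg z$, so the right side is analytic in the whole sector $|\arg z|<\theta$. Hence $S(E)$ is real analytic for $E>0$. If it vanished identically there, the measure in Eq.~\ref{disp} would be concentrated at $E=0$, and $g$ would be proportional to $1/z$. As $z\to0^-$ this contradicts $0<g(z)\le\|A_{13}\|^2/\sqrt{-z}$. The nonnegative function $S$ therefore has only isolated zeros.

For the weak-field rate, we note that either of the two identical atoms can absorb the photon. The matrix element between normalized states is thus $\sqrt2\,(\Omega/2)\langle\Psi|\phi\rangle$. The golden rule gives the rate $\pi\Omega^2|\langle\Psi|\phi\rangle|^2\delta_{\rm D}(E_\phi+E_b+\Delta)$. To lowest order in the fugacities, a triple in the state $\phi$ has weight $\zeta_1\zeta_2^2e^{-\beta E_\phi}$, and its center of mass contributes $3^{3/2}/\lambda^3$ per volume. Eq.~\ref{amp} then gives $\mathcal R=\pi P(\Omega/\Delta)^2S(E)e^{-\beta E}$ at $E=-\Delta-E_b$. For a narrow decaying level the Dirac function becomes a Lorentzian of full width $\gamma$, which is Eq.~\ref{rate}.

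For $\alpha_{12}=0$ the initial states separate in hyperspherical coordinates, as does the trimer when all $\alpha_{ij}$ vanish \cite{efimov,werner}. With $r_{ij}=R\sin\xi_{ij}$, the angular functions with nonzero contact amplitude are
\[
Y_s=\sum_{ij}c_{ij}\,\frac{\sin[s(\pi/2-\xi_{ij})]}{\sin(\pi s/2)\,\sin\xi_{ij}\cos\xi_{ij}} .
\]
The coefficients $(c_{12},c_{13},c_{23})$ are $(1,-1,0)$ for the initial states and $(1,1,1)$ for the trimer. At $\xi_{12}=0$ the other two angles equal $\pi/3$. Near this point $Y_s\simeq1/\xi_{12}-\Lambda(s)$, with
\begin{equation}
\Lambda(s)=\frac{s\cos(\pi s/2)+b\,(4/\sqrt3)\sin(\pi s/6)}{\sin(\pi s/2)} .
\label{Lambda}
\end{equation}
Here $b=1$ for the initial states, whose exponents $s_n$ are the positive zeros of $\Lambda$. For the trimer $b=-2$, with the zero $is_0$. We define $d_n=|d\Lambda/d(s^2)|$ at the respective zero. Green's theorem on the unit sphere gives $(s^2-s'^2)\langle Y_{s'}|Y_s\rangle=-16\pi^2M[\Lambda(s)-\Lambda(s')]$, where $M$ is the number of interacting pairs. Thus $\|Y_{s_n}\|^2=32\pi^2d_n$ and $\|Y_{is_0}\|^2=48\pi^2d_0$.

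Since $\int_0^\infty J_s(kR)J_s(k'R)R\,dR=2\delta_{\rm D}(k^2-k'^2)$, the energy-normalized initial states are $R^{-2}J_{s_n}(kR)\,Y_{s_n}/(8\pi\sqrt{d_n})$, with $E=k^2$. Their contact amplitudes are $J_{s_n}(k\rho)/(8\pi\sqrt{d_n}\,\rho)$. States without contact amplitude do not contribute to Eq.~\ref{amp}. For arbitrary $\alpha_{13}$ and $\alpha_{23}$ we therefore have
\begin{equation}
S(E)=4\pi^2\delta^2\sum_{n\ge1}\frac1{d_n}\left[\int_0^\infty J_{s_n}(k\rho)\,A_{13}(\rho)\,\rho\,d\rho\right]^2 .
\label{bessel}
\end{equation}
As $A_{13}$ decays exponentially, the leading term at small $E$ is proportional to $E^{s_1}[\int\rho^{s_1+1}A_{13}\,d\rho]^2$.

The prefactor $\delta^2$ is explicit, so to leading order we may use the trimer at $\alpha_{ij}=0$. It is $\Psi=\mathcal N R^{-2}K_{is_0}(\kappa R)\,Y_{is_0}$, with $A_{13}=\mathcal N K_{is_0}(\kappa\rho)/\rho$. The required integrals are \cite{gr}
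\[
\int_0^\infty K_{is_0}^2(\kappa R)\,R\,dR=\frac{\pi s_0}{2\kappa^2\sinh\pi s_0},\qquad
\int_0^\infty J_{s_n}(k\rho)K_{is_0}(\kappa\rho)\,d\rho=\frac{h_n(k^2/\kappa^2)}{\kappa}.
\]
The first gives $\mathcal N^2=\kappa^2\sinh(\pi s_0)/(24\pi^3s_0d_0)$, and the second then gives Eq.~\ref{closed}. As a check, this normalization yields $\sum_{ij}\partial E_b/\partial\alpha_{ij}=\pi\kappa\tanh(\pi s_0)/(2s_0d_0)=2.113\,\kappa$, the known value \cite{castin}. The prefactor of the sum in Eq.~\ref{closed} is $0.8434\,\delta^2$, and $h_1^2\simeq0.01873\,x^{s_1}$ for small $x$. This gives Eq.~\ref{low}. For $\gamma\ll k_BT$ we have $\max L=\pi\max(Se^{-\beta E})$, attained at $E=s_1k_BT$, which gives Eq.~\ref{max}.

To treat arbitrary waveforms, we label the two driven atoms $a$ and $a'$ and give each a spin 1/2, with $\sigma_z=+1$ for $|2\rangle$. Their inverse scattering length with atom 1 is $\bar\alpha+\delta\sigma_z/2$, where $\bar\alpha=(\alpha_{12}+\alpha_{13})/2$. With each other they interact only in the spin singlet $|0\rangle$. In the frame rotating at the bare frequency, any RF field applies the same rotation $U(t)\in SU(2)$ to both spins.

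For $\delta=0$ this rotation commutes with the rest of the Hamiltonian. The initial state evolves exactly into $e^{-iE_\phi t}\phi\,|\chi\chi\rangle$, with $|\chi\rangle=U|2\rangle=c_2|2\rangle+c_3|3\rangle$. By the selection rule the trimer is then symmetric in the positions of $a$ and $a'$, with $A_{12}=A_{13}=A$. Its spin state is $|0\rangle$, which $U$ leaves unchanged.

We treat $\delta$ to first order in the amplitude, keeping all orders in the RF field. By Eq.~\ref{green}, a small change $d\alpha$ for one pair acts as a perturbation with matrix elements $-4\pi\,d\alpha\,\langle A'|A\rangle$. The initial state has opposite amplitudes on the two pairs that contain atom 1. Its coupling to the trimer is therefore
\begin{equation}
-2\pi\delta\,\langle A|u_\phi\rangle\,\langle0|\sigma_z^{a}-\sigma_z^{a'}|\chi\chi\rangle
=-2\sqrt2\,\pi\delta\,\langle A|u_\phi\rangle\,f(t),\qquad f=2c_2c_3 .
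\label{coupling}
\end{equation}
The RF field enters only through $f$, and $|f|\le|c_2|^2+|c_3|^2=1$ whatever its strength. The probability amplitude $w$ of the trimer obeys
\begin{equation}
i\dot w=(-E_b-i\gamma/2)\,w-2\sqrt2\,\pi\delta\,\langle A|u_\phi\rangle\,f(t)\,e^{-iE_\phi t},\qquad w(0)=0 .
\label{w}
\end{equation}
We count the trimers that have decayed by the time $\tau$ together with those still present. Setting $f=0$ outside $[0,\tau]$, this number is $\gamma\int_0^\infty|w|^2dt$. We solve Eq.~\ref{w} by Fourier transformation, with $f(t)=\int\hat f(\omega)e^{i\omega t}d\omega/2\pi$, and sum over the thermal states using Eq.~\ref{amp}. This gives
\begin{equation}
N=P\int\frac{d\omega}{2\pi}\,|\hat f(\omega)|^2L(\omega).
\label{N}
\end{equation}
By Parseval's theorem $\int|\hat f|^2d\omega/2\pi=\int|f|^2dt\le\tau$, which proves Eq.~\ref{bound}.

For a constant field, let $\Omega_R=\sqrt{\Omega^2+\Delta^2}$. In the lower dressed state $f=(\Omega/\Omega_R)e^{i\Omega_Rt}$, up to a constant phase. For long pulses $|\hat f|^2/2\pi\tau$ tends to $(\Omega/\Omega_R)^2\delta_{\rm D}(\omega-\Omega_R)$. Since $L$ is bounded and continuous, Eq.~\ref{N} becomes Eq.~\ref{cw}. This agrees with Eq.~\ref{rate} for $\Omega\ll|\Delta|$, and it saturates Eq.~\ref{bound} for $\Delta=0$ and $\Omega=\omega_*$. The locked state is prepared by a $\pi/2$ pulse followed by a phase shift of $90^\circ$. In a spin-independent trap the same derivation applies to a single initial state. Integrating Eq.~\ref{w} then gives $|w|\le2G/\gamma$, with $G=2\sqrt2\,\pi|\delta\langle A|u_\phi\rangle|$.

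Finally, let all transitions be driven, so that $U(t)\in SU(3)$, and expand about equal $\alpha_{ij}$. The trimer is then an $SU(3)$ singlet. In the basis that moves with $U(t)$ the RF field disappears. The inverse scattering lengths become a Hermitian matrix on the three pair states, with the constant eigenvalues $\alpha_{ij}$. Only its element between the pair states 12 and 13 connects the initial triple to the trimer, and this element replaces $\delta f/2$ in Eq.~\ref{coupling}. An off-diagonal element is unchanged if we subtract $(\alpha_{\max}+\alpha_{\min})/2$ times the unit matrix, so its modulus is at most $(\alpha_{\max}-\alpha_{\min})/2$. This value is reached by first permuting the spin states with $\pi$ pulses, and then spin locking the transition that interchanges the two extreme pairs.

\end{document}
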